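\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\SC}{{\rm SC}}
\newcommand{\IT}{{\rm IT}}
\newcommand{\cp}{{\rm Cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}

\title{Social Connectivity of a Poisson System of Random Walks\\ on a Vertex-Transitive Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the social connectivity time of a finite graph, which is the first time at which any two walkers in a Poisson system of lazy random walks are linked by a chain of meetings. We determine its mean, up to universal constants, on every vertex-transitive graph. This proves a conjecture of Benjamini and Hermon. For transitive graphs with $n$ vertices and bounded degree that do not look one-dimensional on the relevant time scale, we also find the first order asymptotics. Connectivity sets in when the annealed survival probability of a random walk among moving traps drops to $1/n$, which is asymptotically the time when the last isolated walker disappears. On the $d$-dimensional torus, the social connectivity time is asymptotic to $\frac{\pi}{4}\log^2 n$ for $d=1$, to $\frac{2}{\pi}\log n\log\log n$ for $d=2$, and to $\lambda_d^{-1}\log n$ for $d\geq 3$, where $\lambda_d$ is an annealed Lyapunov exponent. The main tool is the Pascal principle of trapping theory, which we extend from a moving point to the moving interface between two groups of walkers.
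\end{abstract}

\section{Introduction}

\subsection{Model and results}
Let $G=(V,E)$ be a finite, connected, simple, vertex-transitive graph with $n\geq 2$ vertices and degree $\Delta$, and fix $o\in V$. Let $P$ be the kernel of the lazy simple random walk, so that $P(x,x)=1/2$ and $P(x,y)=1/(2\Delta)$ for neighbours $x,y$. Place an independent Poisson number of walkers with mean $1$ on each vertex, and let them move independently in discrete time according to $P$. Two walkers {\em meet} if they occupy the same vertex at the same time. The {\em classes} at time $t$ are the connected components of the graph in which two walkers are joined if they have met during $[0,t]$. This is the social network model of Benjamini and Hermon \cite{BH19}.

The {\em social connectivity time} $\SC$ is the first time at which there is at most one class. The {\em isolation time} $\IT$ is the first time by which every walker has met another one. If there are at least two walkers, then $\IT\leq\SC$.

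Write
\begin{equation}\label{defs}
p_s:=P^s(o,o),\qquad \kappa_t:=\sum_{s=0}^t p_s,\qquad r(t):=\frac{t+1}{\kappa_t},\qquad t_*:=\min\{t: r(t)\geq \log n\}.
\end{equation}
Benjamini and Hermon showed that with high probability $\SC$ is at least
$$
s_*:=\min\Big\{t:\ \frac{t+1}{\sum_{i=0}^{t+1}p_{2i}}>\frac{\log n}{32}\Big\}.
$$
They conjectured, in the paragraph following \cite[Theorem 2]{BH19}, that $\E[\SC]$ is comparable to $s_*+1$ uniformly over all vertex-transitive graphs. Our first result confirms this.

\begin{theorem}\label{T:order}{\bf [Order of the social connectivity time]}
There is a universal constant $C$ such that for every finite connected vertex-transitive graph with $n\geq2$ vertices,
\begin{equation}\label{order}
C^{-1}(s_*+1)\ \leq\ \E[\SC]\ \leq\ C(s_*+1).
\end{equation}
Furthermore, $\P(C^{-1}t_*\leq \SC\leq Ct_*)\to1$ as $n\to\infty$, uniformly in the graph.
\end{theorem}

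Note that $C$ does not depend on the degree. To identify the leading constant we need a finer quantity than $r(t)$. Add one more walker at $o$, and let $e^{-\Lambda(t)}$ be the probability that it meets nobody during $[0,t]$. Put
$$
t_c:=\min\{t:\Lambda(t)\geq\log n\}.
$$

\begin{theorem}\label{T:sharp}{\bf [First order asymptotics]}
Consider a sequence of finite connected vertex-transitive graphs with bounded degrees and $n\to\infty$, such that
\begin{equation}\label{H}
p_{t_*}\log n\to 0.
\end{equation}
Then $\SC/t_c\to1$ and $\IT/t_c\to 1$ in probability, and $\E[\SC]/t_c\to1$.
\end{theorem}
{\bf Remark.} Condition (\ref{H}) says that $t_*p_{t_*}=o(\kappa_{t_*})$, which excludes graphs that look one-dimensional at time $t_*$. It holds for expanders, for tori of dimension at least $2$, and whenever $p_{\lfloor\log n\rfloor}=o(1/\log n)$. The bound on the degrees cannot be dropped: in Section~\ref{S:example} we give transitive graphs satisfying (\ref{H}) for which $\SC/\IT$ stays bounded away from $1$.
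\medskip

The cycle violates (\ref{H}), and we treat it by a separate argument. This gives the asymptotics on tori of all dimensions.

\begin{theorem}\label{T:tori}{\bf [Tori]}
Fix $d\geq1$ and let $G$ be the discrete torus $(\Z/n^{1/d}\Z)^d$. Then as $n\to\infty$, in probability and in mean,
\begin{equation}\label{tori}
\SC\ =\ (1+o(1))\times\left\{
\begin{aligned}
&\frac{\pi}{4}\log^2 n, && d=1,\\
&\frac{2}{\pi}\log n\,\log\log n, && d=2,\\
&\frac{1}{\lambda_d}\log n, && d\geq3,
\end{aligned}\right.
\end{equation}
where $\lambda_d:=\lim_{t\to\infty}\Lambda(t)/t\in(0,1]$, with $\Lambda$ computed on $\Z^d$. Moreover, $\SC/\IT\to1$ in probability.
\end{theorem}

We expect Theorem~\ref{T:sharp} to remain true without (\ref{H}), but we prove this only for the cycle. We also leave open whether $\SC=\IT$ with high probability.

\subsection{Relation to a random walk among moving traps}
If the other walkers are viewed as hard traps, then $e^{-\Lambda(t)}$ is the annealed survival probability of a random walk among a Poisson system of moving traps. Its decay on $\Z^d$, in continuous time, was determined by Drewitz, G\"artner, Ram\'irez and Sun \cite{DGRS12}. The three cases in (\ref{tori}) correspond to their three regimes $\sqrt t$, $t/\log t$ and $t$.

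Their upper bound rests on the {\em Pascal principle}, due to Moreau, Oshanin, B\'enichou and Coppey \cite{MOBC03, MOBC04}: a target cannot reduce the mean number of traps that hit it by moving. The proof decomposes at the first hit and replaces $P^s(x,y)$ by $p_s$, which removes all dependence on the trajectory of the target.

This uniformity is what we exploit. If the walkers are not connected, they can be coloured red and blue so that the two colours never meet. The interface between the colours moves in a way that we cannot control. We show that, however it moves, the mean number of fresh walkers that meet both colours is at least of order $r(t)$. For Theorem~\ref{T:sharp} we show in addition that an interface between two large groups is crossed much more often than a point is hit. The time at which connectivity sets in is then determined by the survival probability of a single walker.

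\subsection{Review of related results}

\subsubsection{The social network model}
The closest earlier work is \cite{BH19}. For $\Delta$-regular graphs it gives $s_*\leq\SC\leq C\Delta\log^3n$ with high probability. The factor $\Delta$ is removed there under an edge connectivity assumption. There is also a refinement in terms of heat kernel decay, which still loses a factor of at least $\log n$. The order of $\SC$ is found in \cite{BH19} for cycles and expanders, and is stated for tori. As far as we know, a leading constant has been identified before only for the complete graph. The idea of showing that each class is likely to merge with another, so that the number of classes decays geometrically, is also taken from \cite{BH19}.

The model on infinite graphs was studied by Hermon, Morris, Qin and Sly \cite{HMQS20}. Benjamini, Fontes, Hermon and Machado \cite{BFHM20} obtained first order asymptotics on tori of dimension $d\geq2$ for a related quantity, the susceptibility of the frog model, in which the targets do not move.

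\subsubsection{Moving targets}
Outside trapping theory, bounds that are uniform over a moving target appear in \cite{HMQS20}, where any trajectory on an infinite regular graph is shown to meet at least of order $\sqrt t$ walkers on average. They also appear in the meeting time lemma of Oliveira, whose discrete time version is due to Oliveira and Peres \cite{OP19}.

\subsubsection{Connectivity of random graphs}
Isolated vertices are the last obstacle to connectivity in the Erd\H os--R\'enyi graph and, by a theorem of Penrose \cite{P97}, in random geometric graphs on the flat torus of dimension at least $2$. Lemma~\ref{L:sprinkle} below is a Poisson form of a standard fact from network reliability, that a graph or hypergraph with a large minimum cut stays connected under sampling; see e.g.\ \cite{GK13, CLP24}. The packing and averaging arguments in Lemmas~\ref{L:pack} and \ref{L:iso} follow classical proofs of isoperimetric inequalities for transitive graphs, cf.\ \cite{BS92, CS93}.

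\subsection{Outline}
Section~\ref{S:pascal} contains the Pascal principle for points and for interfaces, and a tail bound for $\SC$. In Section~\ref{S:order} we deduce Theorem~\ref{T:order}. Theorem~\ref{T:sharp} is proved in Section~\ref{S:sharp}, and Theorem~\ref{T:tori} in Section~\ref{S:tori}. All times are integers. Constants $c,C>0$ may change from line to line, and they are universal in Sections~\ref{S:pascal} and \ref{S:order}.

\section{The Pascal principle for points and interfaces}\label{S:pascal}
In this section, we bound the tail of $\SC$ in terms of $r$. Section~\ref{S:point} treats a single moving target. Section~\ref{S:cuts} reduces connectivity to an estimate on interfaces, which is proved in Section~\ref{S:interface}.

\subsection{Moving targets}\label{S:point}
The powers of $P$ are symmetric, positive semidefinite and constant on the diagonal. Hence
\begin{equation}\label{dom}
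P^s(x,y)\leq p_s\qquad\mbox{and}\qquad p_{s+1}\leq p_s\qquad\mbox{for all }s\geq0,\ x,y\in V.
\end{equation}
In particular $r(t)$ increases from $r(0)=1$ to the limit $n$, and $p_t\leq 1/r(t)$.

Let $\P_x$ be the law of the walk started at $x$, and let $\mu:=\sum_x\P_x$. The trajectories of the walkers form a Poisson process with intensity $\mu$. Under $\mu$, the position $Y(s)$ is distributed according to counting measure. Given $Y(s)=x$, the past and the future of $Y$ are independent lazy walks, which we call the {\em backward} and {\em forward walks} from $(s,x)$.

For a space-time set $S\subset\N_0\times V$, let
$$
\cp(S):=\mu\big((s,Y(s))\in S\mbox{ for some }s\big).
$$
For a path $X$ and a time interval $I$, write $X_I:=\{(s,X(s)):s\in I\}$ and $\cp_t(X):=\cp(X_{[0,t]})$. Note that $\cp_t(X)\leq t+1$. A Poisson process with intensity $\lambda\mu$ avoids $S$ with probability $e^{-\lambda\cp(S)}$. Therefore
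\begin{equation}\label{jensen}
e^{-\Lambda(t)}=\E_o\big[e^{-\cp_t(X)}\big],\qquad\mbox{and}\qquad \E_o\big[e^{-\lambda\cp_t(X)}\big]\leq e^{-\lambda\Lambda(t)}\quad\mbox{for }0\leq\lambda\leq1,
\end{equation}
the latter by Jensen's inequality.

We will also use the Mecke formula \cite[Chapter 4]{LP17}. It says that the expected sum over ordered $k$-tuples of distinct walkers is obtained by integrating the $k$ trajectories against the $k$-th power of the intensity, the remaining walkers being an independent copy of the Poisson process.

\begin{lemma}\label{L:pascal}{\bf [Pascal principle for a point]}
Every function $X:\{0,\ldots,t\}\to V$ satisfies $\cp_t(X)\geq r(t)$. If $X$ is a lazy walk, then $\E_o[\cp_t(X)]\leq4r(t)$. Consequently $r(t)\leq\Lambda(t)\leq4r(t)$.
\end{lemma}
{\bf Proof.} The first part is the renewal argument of \cite{MOBC04, DGRS12}. Let $a_u$ be the $\mu$-measure of the paths that first meet $X$ at time $u$. For $s\leq t$, (\ref{dom}) gives
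\begin{equation}\label{renewal}
1=\mu\big(Y(s)=X(s)\big)=\sum_{u\leq s}a_u\,P^{s-u}\big(X(u),X(s)\big)\leq\sum_{u\leq s}a_u\,p_{s-u}.
\end{equation}
Summing over $s\leq t$, we obtain $t+1\leq\kappa_t\,\cp_t(X)$.

Under $\mu\otimes\P_o$, the number of meetings of $Y$ and $X$ in $[0,2t]$ has integral $2t+1$. From a first meeting in $[0,t]$ onwards, the expected number of meetings is at least $\sum_{s\leq t}p_{2s}\geq\kappa_t/2$. Hence $\E_o[\cp_t(X)]\leq 2(2t+1)/\kappa_t\leq4r(t)$. The bounds on $\Lambda$ follow from (\ref{jensen}) and Jensen's inequality.
\qed

\subsection{Reduction to interfaces}\label{S:cuts}
Fix a time horizon $T$ and $\delta\in(0,1/2]$. Split the walkers into independent Poisson processes of {\em old} and {\em new} walkers, with intensities $(1-\delta)\mu$ and $\delta\mu$. The {\em old classes} are the classes formed by the old walkers alone during $[0,T]$. A {\em colouring} assigns red or blue to each old class and uses both colours. Its {\em flux} is the $\mu$-measure of the paths that meet both a red and a blue walker during $[0,T]$.

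\begin{lemma}\label{L:sprinkle}{\bf [Sprinkling]}
Let $\cal G$ be an event, determined by the old walkers, on which every colouring has flux at least $\Phi$. Then
$$
\P(\SC>T)\leq\P({\cal G}^c)+ne^{-\delta\Phi/2}+ne^{-(1-\delta)\Lambda(T)}.
$$
\end{lemma}
{\bf Proof.} Condition on a realization of the old walkers in $\cal G$ with $M_0\geq1$ classes. Add the new walkers one by one, at rate $\mu$, as a parameter $u$ runs through $[0,\delta]$. Each new walker merges all groups of old walkers that it meets. Let $M_u$ be the number of groups, and let $j(Y)$ be the number of groups met by a path $Y$. While $M_u\geq2$, the mean rate of decrease of $M_u$ is
$$
\int(j-1)^+\,\dd\mu\ \geq\ \frac12\int j\,1_{\{j\geq2\}}\,\dd\mu\ =\ \frac12\sum_{\mbox{\scriptsize groups }\cal C}\mu(Y\mbox{ meets }{\cal C}\mbox{ and another group})\ \geq\ \frac{\Phi M_u}{2}.
$$
Hence $M_\delta-1$ has conditional mean at most $M_0e^{-\delta\Phi/2}$, and $\E[M_0]\leq n$. Finally, by (\ref{jensen}), the expected number of new walkers that meet no old walker is at most $ne^{-(1-\delta)\Lambda(T)}$.
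\qed

We next transfer a colouring from the walkers to the vertices. Call $(s,x)$ {\em backward covered} if, given the old walkers, the backward walk from $(s,x)$ meets one of them during $[0,s]$ with probability at least $1/2$. Define {\em forward covered} in the same way, using $[s,T]$. By Lemma~\ref{L:pascal} and Markov's inequality,
\begin{equation}\label{cover}
\P\big((s,x)\mbox{ is not backward covered}\big)\leq2e^{-r(s)/2},\quad
\P\big((s,x)\mbox{ is not forward covered}\big)\leq2e^{-r(T-s)/2}.
\end{equation}

Given a colouring and a backward covered point $(s,x)$, let $\alpha_s(x)$ be a colour that the backward walk meets with probability at least $1/4$. If there are old walkers at $(s,x)$, they share one colour, and we choose that one. Define $\beta_s(x)$ from the forward walk in the same way. By the Markov property, for $s<u$,
\begin{equation}\label{both}
\mu\big(Y\mbox{ meets both colours}\,\big|\,Y(s)=x,\ Y(u)=y\big)\geq\frac1{16}\qquad\mbox{if }\alpha_s(x)\neq\beta_u(y).
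\end{equation}

To measure the set of such pairs $(x,y)$, put
$$
Q_k(A):=\sum_{x\in A,\,y\notin A}P^k(x,y)=\langle 1_A,(I-P^k)1_A\rangle,\qquad A\subset V.
$$
This is nondecreasing in $k$, because the spectrum of $P$ lies in $[0,1]$. By a theorem of Mader \cite{M71}, the edge connectivity of a finite connected vertex-transitive graph equals its degree. Thus
\begin{equation}\label{mader}
Q_k(A)\geq Q_1(A)\geq 1/2\qquad\mbox{for }k\geq1\mbox{ and }\emptyset\neq A\neq V.
\end{equation}
Let $\alpha,\beta:V\to\{\mbox{red},\mbox{blue}\}$ be arbitrary, $A:=\{\alpha=\mbox{red}\}$ and $f:=P^k1_A$. Then
\begin{equation}\label{mismatch}
\sum_{x,y}P^k(x,y)1_{\{\alpha(x)\neq\beta(y)\}}\ \geq\ \sum_y\min\{f(y),1-f(y)\}\ \geq\ \sum_yf(y)(1-f(y))\ =\ Q_{2k}(A).
\end{equation}

\subsection{Moving interfaces}\label{S:interface}
Call a time $s$ {\em good} if, for all $x\in V$, the point $(s,x)$ is backward covered and the point $(s+1,x)$ is forward covered.

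\begin{prop}\label{P:interface}{\bf [Pascal principle for an interface]}
Let $t\geq1$ and $T=3t$. If at least half of the times in $[t,2t)$ are good, then every colouring has flux at least $2^{-12}r(t)$.
\end{prop}
{\bf Proof.} Let $\cal S$ be the set of good times in $[t,2t)$, and fix a colouring. For $s\in\cal S$, define the interface at time $s$ and its size by
$$
F_s:=\{(x,y):\alpha_s(x)\neq\beta_{s+1}(y)\},\qquad q_s:=\sum_{(x,y)\in F_s}P(x,y).
$$
Red and blue walkers are both present at time $s$, so $\alpha_s$ is not constant. Hence $q_s\geq1/2$ by (\ref{mader}) and (\ref{mismatch}).

Let $H_s$ be the set of paths with $(Y(s),Y(s+1))\in F_s$. Then $\mu(H_s)=q_s$. As in (\ref{renewal}), the bound (\ref{dom}) removes the dependence on where the interface is:
$$
\mu(H_s\cap H_u)\leq q_sq_u\,p_{u-s-1}\qquad\mbox{for }s<u.
$$
Put $N:=1_{\{Y\text{ meets both colours}\}}\sum_{s\in\cal S}q_s^{-1}1_{H_s}$. By (\ref{both}) and the last display,
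$$
\int N\,\dd\mu\geq\frac{|{\cal S}|}{16},\qquad \int N^2\,\dd\mu\leq2|{\cal S}|+2|{\cal S}|\kappa_t\leq4|{\cal S}|\kappa_t.
$$
By the Cauchy--Schwarz inequality, the flux is at least $\mu(N>0)\geq2^{-10}|{\cal S}|/\kappa_t\geq2^{-12}r(t)$.
\qed

\begin{prop}\label{P:tail}{\bf [Tail bound]}
For all $t\geq1$, we have $\P(\SC>3t)\leq10\,n\exp\{-2^{-14}r(t)\}$.
\end{prop}
{\bf Proof.} Take $\delta=1/2$ and $T=3t$. By (\ref{cover}), each $s\in[t,2t)$ fails to be good with probability at most $4ne^{-r(t)/2}$. By Markov's inequality, the hypothesis of Proposition~\ref{P:interface} fails with probability at most $8ne^{-r(t)/2}$. Now apply Lemma~\ref{L:sprinkle}, using $\Lambda(3t)\geq r(t)$.
\qed

\section{Order of the social connectivity time}\label{S:order}
In this section, we prove Theorem~\ref{T:order}. Proposition~\ref{P:tail} becomes useful once $r(t)$ is a large multiple of $\log n$. Section~\ref{S:growth} shows that this takes only a bounded multiple of $t_*$, whatever the degree. Section~\ref{S:isolated} provides the lower bound.

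\subsection{Growth of $r$}\label{S:growth}

\begin{lemma}\label{L:pack}
Let $\rho$ be a pseudometric on $V$ that is invariant under automorphisms, and let $b(R):=|\{y:\rho(o,y)\leq R\}|$. Suppose that $\rho(x,y)\leq h$ for all neighbours $x,y$, where $h>0$. If $R\geq4h$ and $b(R)<n$, then $b(R)\geq\frac{R}{8h}\,b(h)$.
\end{lemma}
{\bf Proof.} Take a path in $G$ from $o$ to a vertex outside the $\rho$-ball of radius $R$. For each integer $i\geq0$ with $(4i+2)h\leq R$, the path contains a vertex $x_i$ with $4ih\leq\rho(o,x_i)\leq(4i+1)h$. The balls of radius $h$ around the $x_i$ are disjoint and lie in the ball of radius $R$ around $o$. There are at least $(R/h-2)/4\geq R/(8h)$ of them.
\qed

\begin{lemma}\label{L:growth}
For all integers $t\geq0$ and $k\geq1$, we have $r\big(k(t+1)\big)\geq c\min\{k^{1/3}r(t),\,n\}$.
\end{lemma}
{\bf Proof.} Let $K:=k^{1/3}$. Since $r$ is nondecreasing, we may assume $K\geq88$. Put $T:=k(t+1)$ and $\theta:=T/(T+1)$, and define
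$$
g:=\sum_{s\geq0}\theta^sP^s,\qquad\Gamma:=g(o,o),\qquad v:=\frac{T+1}{\Gamma}.
$$
Since $\Gamma\geq\theta^T\kappa_T\geq\kappa_T/e$, it suffices to show that $v\geq c\min\{Kr(t),n\}$.

With $H_y$ the hitting time of $y$, let
$$
\rho(x,y):=\Gamma-g(x,y)=\Gamma\big(1-\E_x[\theta^{H_y}]\big).
$$
This is an invariant metric, because $\E_x[\theta^{H_z}]\geq\E_x[\theta^{H_y}]\,\E_y[\theta^{H_z}]$. We collect three estimates on it.

First, $\sum_yg(o,y)=T+1$ implies $b(\Gamma/2)\leq2v$.

Second, for $s\geq1$,
$$
\sum_yP^s(o,y)\rho(o,y)=\Gamma-\sum_{u\geq0}\theta^up_{u+s}\leq\kappa_{s-1}.
$$
By Markov's inequality, the cases $s=t+1$ and $s=1$ give
$$
b(2\kappa_t)\geq\frac1{2p_{t+1}}\geq\frac{r(t)}2\qquad\mbox{and}\qquad b(4)\geq\frac\Delta2.
$$

Third, since $(I-P)g^2\leq g$ as operators,
$$
\sum_yP(x,y)\sum_z\big(g(x,z)-g(y,z)\big)^2=2\big((I-P)g^2\big)(x,x)\leq2\Gamma.
$$
Keep a single neighbour $y$ of $x$, and only those $z$ with $\rho(x,z)\leq4$. There are at least $\Delta/2$ such $z$, and each has $g(x,z)-g(y,z)\geq\rho(x,y)-8$. Hence $\rho(x,y)\leq8+\sqrt{8\Gamma}$ for all neighbours $x,y$.

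If $\Gamma\leq K^2\kappa_t$, then $v\geq Kr(t)$. If $b(\Gamma/2)=n$, then $v\geq n/2$. In the remaining case we have $\Gamma>K^2\kappa_t\geq K^2$, so $2\kappa_t$ and $8+\sqrt{8\Gamma}$ are both at most $h:=11\Gamma/K$. Lemma~\ref{L:pack} with $R=\Gamma/2$ then gives
$$
2v\geq b(\Gamma/2)\geq\frac{K}{176}\cdot\frac{r(t)}{2}.
$$
\qed

Let $t_a:=\min\{t:r(t)\geq a\log n\}$, so that $t_*=t_1$. Note that $t_a+1\geq a\log n$. Lemma~\ref{L:growth} shows that for each $a>0$ there are $C_a$ and $n_a$, depending only on $a$, such that
\begin{equation}\label{ta}
C_a^{-1}t_*\leq t_a\leq C_at_*\qquad\mbox{and}\qquad t_a\leq C_a\log^3n\qquad\mbox{for }n\geq n_a.
\end{equation}
For the second bound, apply the lemma with $t=0$.

\subsection{Isolated walkers}\label{S:isolated}

\begin{lemma}\label{L:isolated}
Fix $\eps>0$. If $t\leq\log^4n$ and $\Lambda(t)\leq(1-\eps)\log n$, then $\P(\SC\geq\IT>t)\to1$ as $n\to\infty$, uniformly in $G$ and $t$.
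\end{lemma}
{\bf Proof.} Let $Z$ be the number of walkers that meet nobody during $[0,t]$. By the Mecke formula, $\E[Z]=ne^{-\Lambda(t)}\geq n^\eps$ and
$$
\E[Z(Z-1)]\leq\iint e^{-\cp_t(X)-\cp_t(X')+O(X,X')}\,\mu(\dd X)\,\mu(\dd X'),
$$
where $O(X,X')$ is the measure of the paths that meet both $X$ and $X'$ during $[0,t]$. For each $X$,
$$
\int O(X,X')\,\mu(\dd X')=\int_{\{Y\text{ meets }X\}}\cp_t(Y)\,\mu(\dd Y)\leq(t+1)^2.
$$
So the set of $X'$ with $O(X,X')>1/\log n$ has measure at most $(t+1)^2\log n$. On this set we bound the integrand by $e^{-\cp_t(X)}$. This gives
$$
\E[Z^2]\leq e^{1/\log n}\,\E[Z]^2+\big(1+(t+1)^2\log n\big)\E[Z]=(1+o(1))\,\E[Z]^2.
$$
Hence $Z\geq2$ with probability tending to $1$.
\qed

\noindent
{\bf Proof of Theorem~\ref{T:order}.} Since $\kappa_t/2\leq\sum_{i\leq t+1}p_{2i}\leq2\kappa_t$, we have $t_{1/64}\leq s_*\leq t_{1/8}$. By (\ref{ta}), $s_*+1$ and $t_*$ are comparable for large $n$.

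For $t=t_{1/8}-1$, Lemma~\ref{L:pascal} gives $\Lambda(t)\leq\frac12\log n$. By Lemma~\ref{L:isolated} and (\ref{ta}), $\SC\geq ct_*$ with probability tending to $1$. This proves both lower bounds for large $n$. (They also follow from \cite[Theorem 2]{BH19}.)

For the upper bounds, take $T:=3t_a$ with $a=2^{18}$. For large $n$ we have $T\leq Ct_*$, and $\P(\SC>T)\leq n^{-10}$ by Proposition~\ref{P:tail}.

It remains to control the mean on the event $\{\SC>T\}$. By (\ref{mader}) and Cheeger's inequality, the spectral gap of $P$ is at least $1/(2n^2)$. So two walks with arbitrary starting points $x,y$ are at the same vertex at time $2n^3$ with probability $P^{4n^3}(x,y)\geq1/(2n)$. Their mean meeting time is therefore at most $4n^4$. Let $N$ be the total number of walkers. Waiting after time $T$ until all of them have met a fixed one, and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{UI}
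\E\big[(\SC-T)^+\big]\leq4n^4\,\E\big[N1_{\{\SC>T\}}\big]\leq4n^4\cdot2n\cdot n^{-5}=8.
\end{equation}
This proves (\ref{order}) for all $n$ above a universal threshold. Only finitely many graphs lie below the threshold, and each has $0<\E[\SC]<\infty$, so they are covered by enlarging $C$.
\qed

\section{First order asymptotics}\label{S:sharp}
In this section, we prove Theorem~\ref{T:sharp}. Section~\ref{S:aux} contains two estimates that hold on every transitive graph. Sections~\ref{S:lower} and \ref{S:upper} prove the lower and the upper bound, and Section~\ref{S:example} shows that an assumption on the degrees is needed.

\subsection{Two estimates}\label{S:aux}
The first estimate improves (\ref{mader}) for large sets.

\begin{lemma}\label{L:iso}
For $k\geq1$ and $A\subset V$, we have $Q_k(A)\geq\frac{1}{200\Delta}\min\{|A|,\,|V\setminus A|,\,1/p_k\}$.
\end{lemma}
{\bf Proof.} We may assume $1\leq|A|\leq n/2$. Write $Q:=Q_k(A)$. Let $\gamma$ be a uniformly chosen automorphism of $G$, and define the invariant pseudometric
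$$
\rho(x,y):=n\,\P(\gamma x\in A,\ \gamma y\notin A)=\frac n2\,\E\big|1_A(\gamma x)-1_A(\gamma y)\big|.
$$
Then $\sum_yP^j(o,y)\rho(o,y)=Q_j(A)$ for all $j$. Taking $j=1$ shows that $\rho\leq h:=2\Delta Q$ on pairs of neighbours. Taking $j=k$ and using Markov's inequality gives $b(h)\geq b(2Q)\geq1/(2p_k)$.

The numbers $|A|-\rho(o,y)=n\,\P(\gamma o\in A,\ \gamma y\in A)$ are nonnegative, and their sum over $y$ is $|A|^2$. Hence $b(|A|/4)\leq\frac43|A|<n$. By Lemma~\ref{L:pack}, either $|A|<32\Delta Q$, or
$$
\frac43|A|\geq\frac{|A|}{64\Delta Q}\cdot\frac1{2p_k}.
$$
Both alternatives imply the claim.
\qed

The second estimate says that a few independent walks are likely to form a large target.

\begin{lemma}\label{L:sep}
Let $\tau\geq1$ and $L>0$. Put $\eta:=16Lp_\tau$ and $j:=\lceil2L/r(\tau)\rceil$, and assume $\eta\leq1$. Let $Y^1,\ldots,Y^k$ be independent walks started at time $w$ from arbitrary vertices, and let $W:=[w+\tau,w+2\tau]$. Then
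$$
\P\big(\cp(Y^1_W\cup\cdots\cup Y^k_W)<L\big)\leq\P\big({\rm Bin}(k,1-\eta)<j\big).
$$
\end{lemma}
{\bf Proof.} Reveal the walks one at a time. It suffices to show the following: if $S\subset W\times V$ has $\cp(S)<L$, and $Y$ is a further walk, then $\cp(S\cup Y_W)\geq\cp(S)+r(\tau)/2$ with probability at least $1-\eta$.

By Lemma~\ref{L:pascal}, $\cp(S\cup Y_W)-\cp(S)\geq r(\tau)-O$, where $O$ is the measure of the paths $Z$ that meet both $S$ and $Y_W$. The law of $Y(w+\tau)$ is at most $p_\tau$ times counting measure. So $Y$ meets a given $Z_W$ with probability at most $p_\tau\cp(Z_W)$, and
$$
\E[O]\leq p_\tau\int_{\{Z\text{ meets }S\}}\cp(Z_W)\,\mu(\dd Z).
$$
Let $u\leq u'$ be the first and the last time at which $Z$ meets $S$. Then
$$
\cp(Z_W)\leq\cp(Z_{[u,w+2\tau]})+\cp(Z_{[w+\tau,u']}).
$$
By the Markov property at $u$ and Lemma~\ref{L:pascal}, the first term has integral at most $4r(\tau)\cp(S)$. By time reversal, so does the second. Hence $\E[O]\leq8p_\tau r(\tau)L$, and $\P(O>r(\tau)/2)\leq\eta$.
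\qed

\subsection{Lower bound}\label{S:lower}
From now on we consider a sequence of graphs as in Theorem~\ref{T:sharp}, with $n$ large. By Lemma~\ref{L:pascal}, $t_{1/4}\leq t_c\leq t_*$, so $t_c\geq ct_*$ by (\ref{ta}). Fix $\eps\in(0,1/10)$ and put $\tau:=\lceil\eps t_c\rceil$. We claim that
\begin{equation}\label{tau}
r(\tau)\geq\frac\eps4\log n\qquad\mbox{and}\qquad p_\tau\log n\to0.
\end{equation}
The first bound holds because $r(\tau)\geq(\tau+1)/\kappa_{t_c}\geq\eps\,r(t_c)$. For the second, let $\sigma:=\lfloor\tau/2\rfloor$. Then $p_\sigma\leq1/r(\sigma)\leq2/r(\tau)\leq8/(\eps\log n)$. By the spectral theorem $s\mapsto p_s$ is log-convex, so
$$
p_\tau\leq p_\sigma^{1-a}p_{t_*}^a\qquad\mbox{with }a=\frac{\tau-\sigma}{t_*-\sigma}\geq c\eps.
$$
Now (\ref{H}) gives the claim.

\begin{lemma}\label{L:reg}
For large $n$,
$$
\Lambda(t_c-2\tau-1)\leq(1-\eps/9)\log n\qquad\mbox{and}\qquad\Lambda(t_c+2\tau)\geq(1+\eps/9)\log n.
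$$
\end{lemma}
{\bf Proof.} Fix a time $t$ and a path $X$, and put $S:=X_{[0,t]}$ and $S':=X_{[t+\tau,t+2\tau]}$. Decompose according to the positions at times $t$ and $t+\tau$. By (\ref{dom}), the paths that meet both $S$ and $S'$ have measure at most $p_\tau\cp(S)\cp(S')$. Also $\cp(S')\geq r(\tau)$ by Lemma~\ref{L:pascal}. Therefore
$$
\cp_{t+2\tau}(X)\geq\min\Big\{\cp_t(X)+\frac{r(\tau)}2,\ \frac1{2p_\tau}\Big\}.
$$
By (\ref{tau}), $e^{-\Lambda(t+2\tau)}\leq n^{-\eps/8}e^{-\Lambda(t)}+n^{-3}$ for all $t$. Apply this with $t=t_c-2\tau-1$ and with $t=t_c$, recalling that $\Lambda(t_c-1)<\log n\leq\Lambda(t_c)$.
\qed

Together with Lemma~\ref{L:isolated}, this shows that
\begin{equation}\label{lower}
\P(\SC\geq\IT\geq t_c-2\tau)\to1.
\end{equation}

\subsection{Upper bound}\label{S:upper}
{\bf Proof of Theorem~\ref{T:sharp}.} We use the setting of Section~\ref{S:cuts} with
$$
t:=t_c+2\tau,\qquad T:=t+2\tau,\qquad\delta:=\frac{\eps}{100},\qquad L:=K\log n,\qquad K:=\frac{25600\,\Delta}{\delta}.
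$$
Since $\Delta$ is bounded, (\ref{tau}) shows that in Lemma~\ref{L:sep} we have $\eta\to0$ while $j$ stays bounded. By Lemma~\ref{L:reg},
\begin{equation}\label{slack}
(1-\delta)^2\Lambda(t)\geq(1+\eps/20)\log n.
\end{equation}

The first step is to show that, with probability tending to $1$, all points $(2\tau,x)$ are backward covered and all points $(3\tau,x)$ are forward covered. The bound (\ref{cover}) is too weak for this, so we use high moments. Let $h$ be the conditional probability, given the old walkers, that the forward walk from $(3\tau,x)$ avoids them during $W:=[4\tau,5\tau]$. Let $k:=\lceil\log n\rceil$, and let $Y^1,\ldots,Y^k$ be independent copies of this walk. By Lemma~\ref{L:sep},
$$
\P(h>1/2)\leq2^k\,\E[h^k]=2^k\,\E\big[e^{-(1-\delta)\cp(Y^1_W\cup\cdots\cup Y^k_W)}\big]\leq2^k\big(n^{-K/2}+2^k\eta^{k-j}\big)\leq n^{-2}.
$$
By time reversal, the same bound holds for the backward walk from $(2\tau,x)$. A union bound over $x$ completes this step.

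The second step is to show that every old class is a large target. Let $W^*:=[t+\tau,t+2\tau]$. Call an old class {\em small} if the paths that meet it during $W^*$ have $\mu$-measure less than $L$. Add an old walker with a given trajectory $X$. The number of other old walkers that meet it during $[0,t]$ is Poisson with mean $(1-\delta)\cp_t(X)\leq t+1$. These walkers belong to its class, and given everything up to time $t$, they continue as independent walks. By Lemma~\ref{L:sep} and Poisson thinning, the class of $X$ is small with probability at most
$$
\P\big({\rm Poisson}\big((1-\eta)(1-\delta)\cp_t(X)\big)<j\big)\leq j(t+1)^je^{-(1-\delta)^2\cp_t(X)}.
$$
By the Mecke formula, (\ref{jensen}), (\ref{slack}) and (\ref{ta}), the expected number of old walkers in small classes is at most $j(t+1)^jn^{-\eps/20}\to0$.

The third step is to bound the flux. Let $\cal G$ be the event that the covering properties of the first step hold and that no old class is small. On $\cal G$, take a colouring with flux $\Phi$, and let $A:=\{x:\alpha_{2\tau}(x)=\mbox{red}\}$. The paths that meet a red walker during $W^*$ have measure at least $L$. If such a path has $Y(2\tau)\notin A$, then by the Markov property it meets a blue walker during $[0,2\tau]$ with conditional probability at least $1/4$. So these paths have measure at most $4\Phi$, and
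$$
|A|=\mu\big(Y(2\tau)\in A\big)\geq L-4\Phi.
$$
In the same way, $|V\setminus A|\geq L-4\Phi$. Thus either $\Phi\geq L/8$, or both sets have at least $L/2$ vertices. In the second case we apply (\ref{both}) at times $2\tau$ and $3\tau$, followed by (\ref{mismatch}) and Lemma~\ref{L:iso}. Since $1/p_{2\tau}\geq L$ for large $n$,
$$
\Phi\geq\frac{Q_{2\tau}(A)}{16}\geq\frac{L}{6400\,\Delta}.
$$
In both cases $\delta\Phi/2\geq2\log n$.

Lemma~\ref{L:sprinkle} and (\ref{slack}) now give $\P(\SC>t_c+4\tau)\to0$. Since $\eps$ is arbitrary, this and (\ref{lower}) prove the convergence in probability. Convergence of the mean follows from (\ref{UI}) and $t_c\geq ct_*$.
\qed

\subsection{An example with growing degree}\label{S:example}
Let $V=(\Z/M\Z)\times\{1,\ldots,m\}$ with $m=2\lceil\log^2M\rceil$. Make each set $\{i\}\times\{1,\ldots,m\}$ a clique, and join $(i,a)$ to $(i+1,m+1-a)$ for $a\leq m/2$. This graph is vertex-transitive of degree $m$. A walk that has moved at least once is at a given vertex with probability at most $1/m$. Hence $p_s\leq2^{-s}+1/m$, and (\ref{H}) holds.

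The mean number of crossings of the matching between two consecutive cliques in $t$ steps is $t/2$. So the matching is unused with probability at least $e^{-t/2}$, and these events are independent for matchings that are $3t$ cliques apart. For $t=\lfloor1.9\log n\rfloor$, with high probability two matchings are unused and every clique contains a walker. Thus $\SC>1.9\log n$ with high probability.

On the other hand, $a_s$ in (\ref{renewal}) is the probability that the backward walk from $(s,X(s))$ avoids $X$ at all earlier times. For $s\leq t$, it is at least $\frac12-\frac tm$ if $X(s)=X(s-1)$, and at least $\frac34-\frac tm$ otherwise. For $t\leq2\log n$ this gives
$$
e^{-\Lambda(t)}\leq C\big(\tfrac12e^{-1/2}+\tfrac12e^{-3/4}\big)^t\leq Ce^{-0.61t}.
$$
By a first moment bound, $\IT\leq1.7\log n$ with high probability.

\section{Tori}\label{S:tori}
In this section, we prove Theorem~\ref{T:tori}. By (\ref{ta}), all relevant times are polylogarithmic in $n$. For such times, $p_t$ and $\Lambda(t)$ are the same on the torus as on $\Z^d$, where Lemma~\ref{L:pascal} also holds. The lower bounds on survival probabilities below use the confinement strategy of \cite{DGRS12}. They rely on the standard fact that for $1\leq h\leq\sqrt t$, the walk stays within distance $h$ of the origin up to time $t$ with probability at least $e^{-Ct/h^2}$.

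\subsection{Dimensions $d\geq2$}
{\bf Proof of Theorem~\ref{T:tori} for $d\geq2$.} Let $d\geq3$. On $\Z^d$ we have
$$
\cp_{s+t+1}(X)\leq\cp_s(X)+\cp(X_{[s+1,s+t+1]}),
$$
and the two terms are independent. Hence $\Lambda(s+t+1)\leq\Lambda(s)+\Lambda(t)$, and $\lambda_d$ exists by subadditivity. It lies in $[1/\kappa_\infty,1]$ by Lemma~\ref{L:pascal} and the bound $\cp_t(X)\leq t+1$. Thus $t_c\sim\lambda_d^{-1}\log n$. Condition (\ref{H}) follows from $p_s\leq Cs^{-d/2}$.

Let $d=2$. By the local central limit theorem, $P^s(x,y)\sim2/(\pi s)$ as $s\to\infty$ with $|x-y|^2=o(s)$. So $\Lambda(t)\geq r(t)\sim\pi t/(2\log t)$.

For the matching upper bound, put $u:=\lceil t/\log t\rceil$, and confine $X$ to the ball of radius $\log t$ during $[0,t+u]$. This has probability at least $e^{-Ct/\log^2t}$. Summing the equality in (\ref{renewal}) over $s\leq t+u$ gives
$$
t+u+1\ \geq\ \cp_t(X)\,\min_{v\leq t}\sum_{\log^3t\leq s\leq u}P^s\big(X(v),X(v+s)\big)\ =\ \cp_t(X)\,(1+o(1))\,\frac2\pi\log t.
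$$
Hence $\Lambda(t)\sim\pi t/(2\log t)$. It follows that $t_c\sim t_*\sim\frac2\pi\log n\log\log n$, and that (\ref{H}) holds.

In both cases the result now follows from Theorem~\ref{T:sharp}.
\qed

\subsection{The cycle}
On the cycle an interface is as cheap as an isolated walker, so we need the exact form of the Pascal principle. Let $S$ be the lazy walk on $\Z$ started at $0$, and let $R(t)\sim2\sqrt{t/\pi}$ be the expected number of sites that it visits during $[0,t]$. By \cite[Lemma 2.2]{DGRS12} with trapping probability $q=1$, every function $X:\{0,\ldots,t\}\to\Z$ satisfies
\begin{equation}\label{exact}
\cp_t(X)=\E\big|\{X(s)-S(s):0\leq s\leq t\}\big|\geq R(t).
\end{equation}

\noindent
{\bf Proof of Theorem~\ref{T:tori} for $d=1$.} If $|X|\leq t^{1/3}$ on $[0,t]$, then $\cp_t(X)\leq R(t)+2t^{1/3}$. With (\ref{exact}) this gives $R(t)\leq\Lambda(t)\leq R(t)+Ct^{1/3}$. The lower bound on $\IT$ and $\SC$ then follows from Lemma~\ref{L:isolated}.

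For the upper bound, fix $\eps>0$ and put
$$
\ell:=\log n,\qquad J:=\lceil\ell^{0.9}\rceil,\qquad m:=\Big\lceil\frac{(1+\eps)\pi\ell^2}{4J}\Big\rceil,\qquad t:=Jm,\qquad h:=\ell^{0.9}.
$$
Then $m$ is of order $\ell^{1.1}$, and $R(t)\sim\sqrt{1+\eps}\,\ell$. Choose $\delta\in(0,1/2]$ with $(1-\delta)\sqrt{1+\eps}>1$, and use the setting of Section~\ref{S:cuts} with $T=t$.

The first step is to show that every old class goes around the cycle. Let $E_x$ be the event that some old class has a member starting at $x$, but none starting in $(x,x+2t]$. We claim that $\P(E_x)=o(1/n)$. We identify the arc $[x-10t,x+10t]$ with an interval of $\Z$.

On $E_x$, let $\cal C$ consist of the members of this class that start in $[x-4t,x]$. For $0\leq i\leq J$, choose a walker of $\cal C$ that is rightmost at time $im$. All chosen walkers start in $[x-2t,x]$. Let $W$ be the pointwise maximum of their trajectories. An old walker that meets $W$ belongs to the class and starts in $[x-4t,x+2t]$, so it belongs to $\cal C$. Therefore no old walker lies in
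$$
F(W):=\{Y:\ Y\mbox{ meets }W\mbox{ during }[0,t],\mbox{ and }Y(im)>W(im)\mbox{ for some }0\leq i\leq J\}.
$$
By the Mecke formula,
\begin{equation}\label{Ex}
\P(E_x)\leq\sum_{k=1}^{J+1}(2t+1)^k\,\max\E\big[e^{-(1-\delta)\mu(F(W))}\big].
\end{equation}
Here $W$ is the maximum of $k$ independent walks, and $\max$ is taken over their starting points in $[x-2t,x]$. Note that $\sum_{k\leq J+1}(2t+1)^k=e^{o(\ell)}$.

Call an interval $[im,(i+1)m)$ {\em rough} if, during it, one of the $k$ walks moves further than $h$ from its position at time $im$. Different intervals are rough independently. By the maximal form of Azuma's inequality, each is rough with probability at most $2(J+1)e^{-h^2/(2m)}\leq e^{-c\ell^{0.7}}$. So, outside an event of probability at most $e^{-c\ell^{1.1}}$, there are at most $\ell^{0.4}$ rough intervals. Assume this is the case.

Define $X(s):=W(im)$ if $s$ lies in a rough interval $[im,(i+1)m)$, and $X(s):=W(s)$ otherwise. Then $|X(s)-W(im)|\leq h$ on every interval $[im,(i+1)m)$. A path $Y$ that meets $X$ but does not lie in $F(W)$ is of one of two kinds.
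\begin{enumerate}
\item It meets $X$ in a rough interval. Such paths have measure at most $\ell^{0.4}R(m)=O(\ell^{0.95})$.
\item It meets $X$, and $Y(im)\leq W(im)$ for all $i$. Write $Y=y+S$, and let $\omega$ be the largest value of $|S(s)-S(im)|$ over all $i$ and $im\leq s<(i+1)m$. With $y^*:=\min_i\big(W(im)-S(im)\big)$, we must have $y^*-h-\omega\leq y\leq y^*$. Such paths have measure at most $1+h+\E[\omega]=O(\ell^{0.9})$.
\end{enumerate}
By (\ref{exact}), $\mu(F(W))\geq R(t)-O(\ell^{0.95})$. Substituting this into (\ref{Ex}) gives
$$
\P(E_x)\leq e^{o(\ell)}\big(e^{-(1-\delta)R(t)}+e^{-c\ell^{1.1}}\big)=o(1/n).
$$

The second step is to merge the old classes. By the first step, with high probability no $E_x$ occurs. Then every old class has a member starting in each arc of $2t$ vertices, and hence has a member in each arc of $4t$ vertices at time $s:=\lfloor t/2\rfloor$. Take $\lfloor n/(4t)\rfloor$ disjoint arcs of $4t$ vertices.

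On the cycle $r(u)\geq c\sqrt u$ for $u\leq t$. By (\ref{cover}), the expected number of $x$ for which $(s,x)$ is not backward covered or $(s+1,x)$ is not forward covered is at most $n^{1-c}$. So with high probability, at least $n/(8t)$ of the arcs contain no such $x$.

Given any colouring, $\alpha_s$ takes both values in each of these arcs, so each contains neighbours $x,y$ with $\alpha_s(x)\neq\alpha_s(y)$. One of these two colours differs from $\beta_{s+1}(y)$, and $P(x,y),P(y,y)\geq1/4$. By (\ref{both}), the flux is at least $n/(512t)$.

Lemma~\ref{L:sprinkle} and $\Lambda(t)\geq R(t)$ now give $\P(\SC>t)\to0$. Since $\eps$ is arbitrary, this proves the convergence in probability. Convergence in mean follows from (\ref{UI}).
\qed

\end{document}
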